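\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\mca}[1]{{\mathcal{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
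\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\df}{d_{\mathcal{F}}}

\title{Necessary and sufficient conditions for parameter rigidity of actions of solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maruhashi proved that a locally free action of a solvable Lie group is parameter rigid if a continuum of twisted first cohomologies of its orbit foliation vanish. This condition is not necessary. We give a necessary and sufficient one, for actions which have a Liv\v{s}ic type regularity property and whose cohomology vanishes at the roots with zero real part.

For split solvable groups we also classify the actions with the given orbits. They are linear deformations along one explicit abelian ideal, and their moduli space embeds in its formal tangent space. The two coincide if the invariant measure used has full support.

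Finally we show that regularity cannot be dropped. There is an infinitesimally rigid action whose orbit foliation carries exactly two classes of actions, and a parameter rigid action which is not infinitesimally rigid.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}
Throughout, $S\neq\{1\}$ is a connected simply connected solvable Lie group with Lie algebra $\s$, and $\rho_0$ is a smooth right action of $S$, with discrete stabilizers, on a closed manifold $M$. Its orbits form a foliation $\F$. Let $A(\F,S)$ be the set of all such actions with the same orbits. Two of them are {\em parameter equivalent} if, up to an automorphism of $S$, they are conjugate by a diffeomorphism which preserves each leaf and is homotopic to the identity through smooth leaf preserving maps. The action $\rho_0$ is {\em parameter rigid} if $A(\F,S)$ is a single class, and {\em locally parameter rigid} if the class of $\rho_0$ is a $C^\infty$ neighborhood of $\rho_0$.

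For a finite dimensional $\s$--module $V$, the leafwise cohomology $H^*(\F;V)$ is computed by the complex $\Omega^*(\F;V)=C^*(\s;C^\infty(M)\otimes V)$. It contains $H^*(\s;V)$, and we put
\[
\HH(V)=H^1(\F;V)/H^1(\s;V).
\]
For nilpotent $S$, parameter rigidity is equivalent to $H^1(\F)=H^1(\s)$, that is, to $\HH(\R)=0$ \cite{Ma1,Ma3}. For solvable $S$ the basic result is the following. Let $\mf h$ lie between $[\s,\s]$ and the nilradical, and let $\Gr_{\mf h}(\s)=\s/\mf h\oplus\bigoplus_i\mf h^i/\mf h^{i+1}$, a module over $\s/\mf h$.

\begin{thm}[Maruhashi \cite{Ma2}]\label{old}
Suppose $\HH(\Gr_{\mf h}(\s))=0$ whenever $\s$ acts through a surjective homomorphism $\s\to\s/\mf h$. Then $\rho_0$ is parameter rigid.
\end{thm}

For several classes of groups the number of conditions is reduced in \cite{Ma2,Ma3}, by a volume argument going back to Matsumoto and Mitsumatsu \cite{MM} or by rigidity of quasiisometries. Partial converses, with restricted coefficients, are proved in \cite{Ma3}.

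We look for an exact criterion. The natural candidate is {\em infinitesimal rigidity}: the vanishing of $\HH(\s)$ for the adjoint module, which is the formal tangent space of the moduli space $A(\F,S)/(\text{parameter equivalence})$ \cite[Section 1.4.4]{A}. We will see that this candidate is right under a regularity assumption, up to an algebraic condition for nonreal roots, and wrong without it.

The {\em roots} of $\s$ are the characters $\alpha\colon\s\to\C$ occurring in a composition series of the adjoint module $\s_\C$. They include $0$. The group is {\em split} if all roots are real. We write $\C_\alpha$ or $\R_\alpha$ for the module defined by a character $\alpha$. Since $S$ is amenable, we can fix an ergodic invariant probability measure $\mu$. Let $M_\mu$ be its support, and let $\Lambda$ be the group of real characters $\chi$ for which $e^{i\chi}$ is an eigenvalue of $S$ on $L^2(\mu)$. We call $\rho_0$ {\em regular} if:
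\begin{itemize}
\item[(R1)] For each root $\alpha$ with $\re\alpha\neq0$, a closed form in $\Omega^1(\F;\C_\alpha)$ is exact as soon as it has a continuous, leafwise smooth primitive on $M_\mu$.
\item[(R2)] If $S$ is not split, each $\chi\in\Lambda$ has a nonzero smooth eigenfunction on $M$.
\end{itemize}
Regularity does not ask any cohomology group to vanish. It holds for many homogeneous actions, and (R1) holds at every root with $\HH(\C_\alpha)=0$; see Proposition \ref{criteria}.

In Section \ref{shear} we attach to each split $\s$ an explicit abelian ideal $\mf a$, the {\em shear ideal}. It is zero, for instance, if no two distinct nonzero roots are positively proportional.

\begin{thm}[Classification for split groups]\label{split}
Let $S$ be split, $H^1(\F)=H^1(\s)$ and $\rho_0$ regular. Then $\HH(\mf a)=\HH(\s)$, and there is an injection
\[
A(\F,S)/(\text{parameter equivalence})\hookrightarrow\HH(\s),
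\]
which is bijective if $M_\mu=M$. The following are equivalent:
\begin{itemize}
\item $\rho_0$ is parameter rigid.
\item $\rho_0$ is locally parameter rigid.
\item $H^1(\F;\s)=H^1(\s;\s)$.
\item $H^1(\F;\mf a)=H^1(\s;\mf a)$.
\end{itemize}
\end{thm}

For split groups this contains Theorem \ref{old} (Remark \ref{contains}). The criterion lies strictly between Theorem \ref{old} and the nilpotent criterion:

\begin{prop}\label{between}
There are two regular actions of split groups with $H^1(\F)=H^1(\s)$, of which the first is not parameter rigid, and the second is parameter rigid although $\HH(\Gr_{\mf h}(\s))\neq0$ for every $\mf h$, with $\s$ acting through the natural projection.
\end{prop}

For general $S$ we need some notation. Put $\mf d=[\s,\s]$, and let $\s_\C=\bigoplus\s_\alpha$ be the generalized root space decomposition under a Cartan subalgebra $\mf c$. For $X\in\s$ let $\delta(X)$ be the derivation of $\s$ acting on $\s_\alpha$ by $i\im\alpha(X)$. The bracket
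\[
[X,Y]^\flat=[X,Y]-\delta(X)Y+\delta(Y)X
\]
defines a split Lie algebra $\s^\flat$ on the same space, the classical real shadow of $\s$. Let $\Aut_\Lambda$ be the set of $\Phi\in\Aut(\s^\flat)$ with $\Phi\mf d=\mf d$ whose block $\s_\alpha\to\s_\beta$ vanishes unless $\im(\alpha-\beta\circ\Phi)\in\Lambda$. Replacing $\Lambda$ by $\{0\}$ gives a group $\Aut_0$. Its defining condition reads $\Phi\delta(X)=\delta(\Phi X)\Phi$, so $\Aut_0\subset\Aut(\s)$. We call $\Lambda$ {\em nonresonant} if
\[
\Aut_\Lambda\subset e^{\ad^\flat\mf d}\Aut_0 .
\]
This purely algebraic condition is automatic if $S$ is split or $\Lambda=0$.

\begin{thm}[Criterion for all solvable groups]\label{general}
Let $\rho_0$ be regular, and assume $\HH(\C_\alpha)=0$ for the roots with $\re\alpha=0$. Then $\rho_0$ is parameter rigid if and only if $H^1(\F;\s)=H^1(\s;\s)$ and $\Lambda$ is nonresonant.
\end{thm}

For exponential groups the assumption on the roots is just $H^1(\F)=H^1(\s)$. One would like to remove regularity from these theorems, at least for split groups. This is impossible, in either direction.

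\begin{thm}\label{counter}
There is an $8$--dimensional split group $S$ having locally free actions with $H^1(\F)=H^1(\s)$ of each of the following kinds.
\begin{enumerate}
\item $\HH(\s)=0$, and $A(\F,S)$ consists of exactly two equivalence classes.
\item $\dim\HH(\s)=1$, and the action is parameter rigid.
\end{enumerate}
\end{thm}

Thus (R1) is indispensable. We do not know whether (R2), or the assumption on the nonzero imaginary roots, can be dropped from Theorem \ref{general}. Because of (R2), that theorem does not formally contain Theorem \ref{old} for nonsplit groups.

The proof does not solve cohomological equations along a fixed filtration, as is done in \cite{Ma2}. We take a smallest ideal modulo which the cocycle of a second action can be made constant, in analogy with Zimmer's algebraic hull \cite{Z}, and prove that it is abelian. Averaging against an invariant measure is taken from \cite{Ma2}, and our use of contracting elements is in the spirit of Cornulier and Tessera \cite{CT}. The shear ideal is named after the biLipschitz shear maps of nilpotent groups, which obey a similar centrality constraint; see Dymarz, Fisher and Xie \cite{DFX}. For transitive actions the problem is that of deforming lattices, where the effect of nonreal roots is studied by Baues and Klopsch \cite{BK}.

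\section{Cohomology with real weights}\label{linear}

\subsection{Flat forms}
We identify $T\F$ with $M\times\s$ by the canonical form $\omega_0$ of $\rho_0$, and write $xs=\rho_0(x,s)$ and $(sf)(x)=f(xs)$. A form is {\em constant} if its coefficients are, and its {\em mean} is obtained by integrating them against $\mu$. A Lie algebra valued leafwise $1$--form $\omega$ is {\em flat} if
\begin{equation}\label{MC}
X\omega(Y)-Y\omega(X)-\omega([X,Y])+[\omega(X),\omega(Y)]=0\qquad(X,Y\in\s).
\end{equation}
Its gauge transform by a smooth map $P$ to the simply connected group is $\omega^P=\Ad(P^{-1})\omega+P^{-1}\df P$. If $h$ takes values in an abelian ideal, then
\begin{equation}\label{abgauge}
\omega^{\exp h}=\omega+\df h+[\omega,h].
\end{equation}
Taking canonical forms identifies $A(\F,S)$ with the set of $\s$--valued flat forms which are {\em nondegenerate}, ie invertible at each point. Two of them define parameter equivalent actions if and only if $\omega'=(\Phi\omega)^P$ for some $\Phi\in\Aut(\s)$ and some $P$ \cite[Section 1.4.1]{A}.

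If $H^1(\F)=H^1(\s)$, then $H^0(\F)=\R$. Indeed, let $f$ be invariant and $\chi\neq0$ a real character, and write $f\chi=\chi'+\df h$. Then $Xh$ is constant along each orbit, hence zero, so $f$ is constant. Moreover each nondegenerate flat form then satisfies
\begin{equation}\label{top}
\omega\equiv\varphi\omega_0+\df h\pmod{[\s,\s]},\qquad\varphi\in\GL(\s/[\s,\s]);
\end{equation}
invertibility of $\varphi$ is \cite[Lemma 2.2.2]{Ma2}.

\subsection{The shear ideal}\label{shear}
From here to the end of Section \ref{key} we assume only that $S$ is split, $\mu$ is ergodic and $H^0(\F)=\R$. A {\em module} is a finite dimensional real $\s$--module with a full invariant flag. Fix a Cartan subalgebra $\mf c$. Each module is the sum of its generalized weight spaces $V^\lambda$ under $\mf c$, where $\lambda$ runs over real characters of $\s$, and $\s^0=\mf c$.

For a character $\lambda\neq0$, let $\mf w_\lambda\subset\ker\lambda$ be the ideal generated by $\mf c\cap\ker\lambda$ and all $\s^\nu$ with $\nu\neq0$ and $\nu\notin(1,\infty)\lambda$. All weights of $\ker\lambda/\mf w_\lambda$ lie in $(1,\infty)\lambda$. Call $\lambda$ {\em shearing} if $\mf w_\lambda\neq\ker\lambda$. Let $\Sh_\lambda(V)$ be the submodule generated by
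\[
\{v\in V^\lambda\mid\mf w_\lambda v=0\}.
\]
It is killed by $\mf w_\lambda$, so its weights lie in $[1,\infty)\lambda$. Put
\[
\Sh(V)=\sum_{\lambda\text{ shearing}}\Sh_\lambda(V),\qquad\mf a=\Sh(\s).
\]

\begin{lem}
The ideal $\mf a$ is abelian and is preserved by $\Aut(\s)$.
\end{lem}

\begin{proof}
Given two shearing characters $\lambda,\nu$, we may assume $\nu\notin(1,\infty)\lambda$. Then $\Sh_\nu(\s)\subset\mf w_\lambda$, which commutes with $\Sh_\lambda(\s)$. Cartan subalgebras are conjugate by inner automorphisms, which preserve ideals. So $\mf a$ does not depend on $\mf c$.
\end{proof}

Let $C_0^\infty(M)$ and $L=L^2_0(\mu)$ be the spaces of real functions of mean zero, and let $L^{\mathrm{sm}}$ be the space of smooth vectors of $S$ in $L$. Then $\HH(V)=H^1(\s;C^\infty_0(M)\otimes V)$, and this maps to
\[
\HH_\mu(V)=H^1(\s;L^{\mathrm{sm}}\otimes V).
\]
We write $d$ for the differentials of these complexes.

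\begin{lem}\label{invariants}
(1) Neither $C^\infty_0(M)\otimes V$ nor $L\otimes V$ has a nonzero invariant element. Hence the functors $\HH$ and $\HH_\mu$ are left exact.

\noindent(2) If $\Phi_1,\Phi_2$ are homomorphisms from $\s$ to a split Lie algebra and $\Phi_2\omega_0=(\Phi_1\omega_0)^P$, then $P$ is constant.
\end{lem}

\begin{proof}
(1) Using a flag, we may assume $V=\R_\lambda$. As $S$ preserves the supremum norm and the $L^2$ norm, a nonzero invariant element forces $\lambda=0$. It is then an invariant function of mean zero, which is impossible.

(2) Argue along a flag of ideals. If $P$ is constant modulo a one dimensional ideal, we absorb the constant into $\Phi_1$ and write $P=\exp h$, with $h$ in that ideal. By \eqref{abgauge}, $dh$ is constant. So the mean zero part of $h$ is invariant, and vanishes by (1).
\end{proof}

For an ideal $\mf w$ with group $W$, let $\E_{\mf w}$ be the conditional expectation onto the $W$--invariant functions. It commutes with $S$. Let $V^{\mf w}$ be the submodule of $V$ killed by $\mf w$.

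\begin{lem}\label{expect}
Let $\eta\in Z^1(\s;L^{\mathrm{sm}}\otimes V)$ satisfy $\E_{\mf w}\eta=\eta$. Then $[\eta]\in\HH_\mu(V^{\mf w})$. If $V=V^{\mf w}$, then $\eta|_{\mf w}=0$.
\end{lem}

\begin{proof}
The module map $j\colon V\to\Hom(\mf w,V)$, $j(v)(w)=wv$, has kernel $V^{\mf w}$. The cocycle identity on $\s\times\mf w$ says $j\eta=d(\eta|_{\mf w})$. Both assertions now follow from Lemma \ref{invariants}(1).
\end{proof}

\subsection{A fixed point lemma}
Let $\lambda\neq0$; we use the same letter for the corresponding homomorphism $S\to\R$. A cocycle $\eta\in Z^1(\s;L^{\mathrm{sm}}\otimes\R_\lambda)$ integrates to an affine action of $S$ on $L$:
\[
s*v=e^{\lambda(s)}sv+b(s),\qquad b(s)=\int_1^se^{\lambda(g)}g\,\eta(g^{-1}dg).
\]
A point $v$ fixed by $S$ is a smooth vector with $\eta=-dv$.

\begin{lem}\label{fixed}
The group $\exp\mf c$ has a unique fixed point $o$, and $o$ is fixed by $\exp\mf w_\lambda$.
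\end{lem}

\begin{proof}
Take $T\in\mf c$ with $\lambda(T)=1$. The strict contraction $e^{-T}$ has a unique fixed point $o$, which is fixed by $e^{\R T}$. Put $\ell(s)=\|s*o-o\|$. The group $\ker\lambda$ acts isometrically, so $\ell$ is subadditive on it. If $g$ fixes $o$, then $\ell(gsg^{-1})=e^{\lambda(g)}\ell(s)$, and hence
\begin{equation}\label{ell}
\ell(e^X)\leq Ce^{-\lambda(g)}\left(1+\|\Ad(g)X\|\right)\qquad(X\in\ker\lambda).
\end{equation}
Taking $g=e^{tT}$ and $t\to\infty$ gives $\ell(e^X)=0$ for $X\in\mf c\cap\ker\lambda$. So $\exp\mf c$ fixes $o$. If $\nu\neq0$ and $\nu\notin[1,\infty)\lambda$, there is $T'\in\mf c$ with $\lambda(T')>\max(0,\nu(T'))$. Then \eqref{ell} with $g=e^{tT'}$ shows that $\exp\s^\nu$ fixes $o$.

Let $\mf w\subset\ker\lambda$ be the largest ideal whose group $W$ fixes $o$. We must show $\mf w_\lambda\subset\mf w$. The group $S/W$ acts on the fixed set of $W$, and we now work in this quotient.

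\begin{claim}
If $X\in\ker\lambda/\mf w$ lies in the nilradical and $e^{\R X}$ fixes $o$, then $X=0$.
\end{claim}

The conjugates of $X$ span a nilpotent ideal. Its group $W'$ is a product of finitely many conjugates of $e^{\R X}$. (This follows by induction on the nilpotency class, since one parameter groups spanning the last term of the lower central series consist of iterated commutators.) Each conjugate has a fixed point, so $\ell$ is bounded on $W'$. Thus $W'$ fixes the circumcenter of an orbit. Its fixed set is closed and $S$--invariant, so it contains $o$, the limit of every orbit of $e^{-T}$. Maximality of $\mf w$ proves the claim.

By the claim, all nonzero roots of $\s/\mf w$ lie in $[1,\infty)\lambda$. So $\ker\lambda/\mf w$ is nilpotent, and the claim gives $\mf c\cap\ker\lambda\subset\mf w$. It remains to exclude the root $\lambda$. If it occurs, there is $X\neq0$ in $\s/\mf w$ with $[T,X]=X$. Then $\ell(e^{tX})=|t|\ell(e^X)$, so by strict convexity $e^{tX}*o=o+tv$ for a $W$--invariant $v\in L$. Applying $e^{rT}$ to $o+v$ gives $e^{rT}v=v$. As $e^{-T}$ contracts $\ker\lambda/W$, Mautner's lemma shows that $v$ is $S$--invariant. So $v=0$, contrary to the claim.
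\end{proof}

\begin{cor}\label{conseq}
(1) If $\lambda\neq0$ is not shearing, then $\HH_\mu(\R_\lambda)=0$.

\noindent(2) Suppose that $0$ is not a weight of $V$, and that an ideal $\mf w$ lies in $\mf w_\lambda$ for every weight $\lambda$ of $V$. Then $\E_{\mf w}$ acts as the identity on $\HH_\mu(V)$.

\noindent(3) Let $\lambda\neq0$, and let $\eta\in\Omega^1(\F;\R_\lambda)$ be closed of mean zero. If $\eta$ vanishes in $\HH_\mu(\R_\lambda)$, it has a continuous, leafwise smooth primitive on $M_\mu$. In any case there is $\gamma<1$ such that
\[
\sup_{M_\mu}|b(n)|\leq C(1+|n|)^\gamma\qquad(n\in\ker\lambda),
\]
where $|n|$ is the distance from $1$ in a left invariant Riemannian metric on $\ker\lambda$.
\end{cor}

\begin{proof}
(1) In this case $\s=\mf c+\mf w_\lambda$, so $S$ fixes $o$.

(2) We show that $H^1(\s;(\ker\E_{\mf w})^{\mathrm{sm}}\otimes V)=0$, for which we may assume $V=\R_\lambda$. The affine action preserves $\ker\E_{\mf w}$, and $o$ is the only $W$--fixed point there. As $W$ is normal, $S$ fixes $o$.

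(3) The affine action preserves $L\cap C(M_\mu)$, and $e^{-T}$ contracts the supremum norm. So $o$ is continuous, which gives the first assertion. Now define $\ell$ with the supremum norm. It is subadditive and locally bounded on $\ker\lambda/\exp\mf w_\lambda$, where conjugation by $e^{-tT}$ multiplies lengths by $O(e^{-(1+\epsilon)t})$ for some $\epsilon>0$. Hence $\ell(n)\leq Ce^t(1+e^{-(1+\epsilon)t}|n|)$ for $t\geq0$. Take $e^{(1+\epsilon)t}=1+|n|$, and note that $|b(n)|\leq\ell(n)+2\sup|o|$.
\end{proof}

Call $\xi\in\HH_\mu(V)$ {\em essential} if every nonzero module map $q\colon V\to\R_\lambda$ satisfies $\lambda\neq0$ and $q\xi\neq0$.

\begin{prop}\label{essential}
If $\HH_\mu(V)$ has an essential class, then $V=\Sh(V)$. In particular $0$ is not a weight of $V$.
\end{prop}

\begin{proof}
Let $\xi$ be essential, and suppose that a nonzero $q\colon V\to\R_\lambda$ kills $\Sh(V)$. By Corollary \ref{conseq}, $\lambda$ is shearing and $q\E_{\mf w_\lambda}\xi=q\xi\neq0$. By Lemma \ref{expect}, $q$ is nonzero on $V^{\mf w_\lambda}$, hence on its weight space of weight $\lambda$. But that space lies in $\Sh(V)$.
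\end{proof}

\section{Classification of actions of split solvable Lie groups}

\subsection{Key propositions}\label{key}
Let $\mf d$ be any nilpotent ideal containing $[\s,\s]$. All roots vanish on it. Let $\sigma=\omega^P$ be a gauge transform of a nondegenerate flat form $\omega$, and assume
\[
\sigma\equiv\varphi\omega_0\pmod{\mf d},\qquad\varphi\in\GL(\s/\mf d).
\]
The form $\sigma$ itself may be degenerate. Let $\Phi\in\End(\s)$ be its mean.

We use Delorme's theorem \cite{D} in the following form (see also \cite{CT}): for a split group, a unitary representation without nonzero invariant vectors has zero reduced first cohomology. After smoothing by convolution, this says that each element of $Z^1(\s;L^{\mathrm{sm}})$ is an $L^2$ limit of coboundaries.

\begin{prop}\label{generate}
The image of $\Phi$ generates $\s$.
\end{prop}

\begin{proof}
Suppose it lies in a maximal proper subalgebra $\mf m$. Modulo the largest ideal contained in $\mf m$, any one dimensional ideal $\R Y$ is a complement to $\mf m$. Let $\lambda'$ be its weight, and $\theta$ the linear form with kernel $\mf m$ and $\theta(Y)=1$. Then $\lambda'(Y)=0$, and
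\[
X\mapsto\begin{pmatrix}\lambda'(X)&\theta(X)\\0&0\end{pmatrix}
\]
is a representation of $\s$. So $\eta=\theta\sigma$ is a closed form of mean zero in $\Omega^1(\F;\R_\lambda)$, where $\lambda=\lambda'\circ\varphi$. Let $\left(\begin{smallmatrix}p&r\\0&1\end{smallmatrix}\right)$ be the image of $P$ in this representation, and let $\hat Y=\omega^{-1}(Y)$, a vector field tangent to $\F$. Evaluating $\sigma=\omega^P$ on $\hat Y$ gives
\begin{equation}\label{hatY}
\lambda\omega_0(\hat Y)=\hat Y\log p,\qquad p\,\eta(\hat Y)=1+\hat Yr.
\end{equation}

Suppose $\lambda\neq0$. Write the orbit of $\hat Y$ through $x\in M_\mu$ as $xs_t$, with $s_0=1$. By \eqref{hatY},
\[
e^{\lambda(s_t)}=\frac{p(xs_t)}{p(x)},\qquad b(s_t)(x)=\frac{t+r(xs_t)-r(x)}{p(x)}.
\]
Take $T$ with $\lambda(T)=1$. Since $\lambda(s_t)$ is bounded, $n_t=s_te^{-\lambda(s_t)T}$ is a path of bounded speed in $\ker\lambda$, and $b(s_t)-b(n_t)$ is bounded. So $b(n_t)(x)$ grows linearly, contrary to Corollary \ref{conseq}(3).

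Suppose $\lambda=0$, so that $p=1$. Write $\hat Y=\sum y_jX_j$ in a basis of $\s$, and for a smooth $f>0$ put $\dv_f\hat Y=f^{-1}\sum X_j(fy_j)$. This function has integral zero against $f\mu$. Let $\tau=\tr\circ\ad$ and $J=|\det\omega|$. Each $X\in\s$ has divergence $-\tau(X)$ for the leafwise volume defined by $\omega_0$. Likewise $\hat Y$ has divergence $-\tau(Y)$ for the volume defined by $\omega$, which is $J$ times the former. Therefore
\[
\dv_J\hat Y=\tau\omega_0(\hat Y)-\tau(Y).
\]
We have $\omega\equiv\varphi\omega_0+\df h$ modulo $\mf d$ for some $h$. So for $f=Je^{\tau\varphi^{-1}h}$ the function $\dv_f\hat Y$ is constant, and hence zero. The functional $\zeta\mapsto\int\zeta(\hat Y)f\,d\mu$ is thus $L^2$ continuous and kills coboundaries. By \eqref{hatY} its value on $\eta$ is $\int f\,d\mu>0$. This contradicts Delorme's theorem.
\end{proof}

\begin{prop}\label{abelian}
Let $\mf i\subset\mf d$ be an ideal containing the values of $\eta=\sigma-\Phi\omega_0$, and put $V=\mf i/[\mf i,\mf i]$.

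\noindent(1) $\Phi$ induces a surjective homomorphism $\s\to\s/[\mf i,\mf i]$. Thus $V$ is a module through $\ad\circ\Phi$, isomorphic to a subquotient of $\s$, and $\eta$ induces a $V$--valued cocycle.

\noindent(2) If the class of this cocycle in $\HH_\mu(V)$ is essential, then $\Phi\in\Aut(\s)$ and $\mf i\subset\mf a$.
\end{prop}

\begin{proof}
(1) Modulo $[\mf i,\mf i]$, equation \eqref{MC} for $\sigma$ has no term quadratic in $\eta$. Its mean says that $\Phi$ is a homomorphism, and the rest says that $\eta$ is a cocycle. Surjectivity follows from Proposition \ref{generate}.

(2) It suffices to show that $\mf i$ is abelian. Then $\Phi$ is an automorphism by (1), and Proposition \ref{essential} gives $\Phi^{-1}\mf i\subset\mf a$, so $\mf i\subset\mf a$.

Suppose that $\mf i$ is not abelian, and reduce the values of all forms modulo $[\mf i,[\mf i,\mf i]]$. The image $\bar{\mf i}$ of $\mf i$ is still not abelian. Let $\mf z$ be its center. Then $V_1=\bar{\mf i}/\mf z$ is a nonzero quotient of $V$, and has no zero weight by Proposition \ref{essential}. Consider the ideal
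\[
\mf w=\Phi^{-1}(\mf i)\cap\bigcap_\lambda\mf w_\lambda,
\]
where $\lambda$ runs over the weights of $V_1$. If $\nu$ is such a weight of least norm, then $\s^\nu\subset\mf w_\lambda$ for all these $\lambda$. As $\Phi^{-1}(\mf i)\to V_1$ is onto, $\Phi\mf w\not\subset\mf z$. So the map
\[
j\colon V_1\to\Hom(\mf w,\mf z),\qquad j(v)(w)=[\Phi w,v],
\]
is nonzero. It is a module map by the Jacobi identity, because $\Phi$ is a homomorphism modulo $\mf z$. Let $\eta_1$ be the $V_1$--valued cocycle induced by $\eta$. We will show that $j[\eta_1]=0$ in $\HH_\mu(\Hom(\mf w,\mf z))$. By left exactness it then vanishes in $\HH_\mu(jV_1)$, and a one dimensional quotient of $jV_1$ contradicts essentiality.

Write $\E=\E_{\mf w}$. By Corollary \ref{conseq}(2), $\eta_1=\E\eta_1+dh$ with $h\in L^{\mathrm{sm}}\otimes V_1$. As $\mf w$ acts trivially on $V_1$, Lemma \ref{expect} gives $\E\eta_1|_{\mf w}=0$. Let $\mca E$ be the algebra of smooth vectors in $L^2(\mu)$ which are bounded together with all their derivatives. It is preserved by $\E$. Choose $T\in\mf c$ on which no weight of $V_1$ vanishes. Then $h$ is recovered from the bounded function $dh(T)$ by exponentially convergent integrals along the flow of $T$, forward or backward according to the weight. So $h$ is bounded, and the equation for $dh$ shows that $h\in\mca E\otimes V_1$.

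Lift $h$ linearly to $\bar{\mf i}$. The gauge transform $A=\sigma^{\exp(-h)}$ is polynomial in $h$ and its derivatives. It is therefore a solution of \eqref{MC} with coefficients in $\mca E$, and
\[
A\equiv\Phi+\E\eta_1\pmod{\mf z}.
\]
Put $\bar A=\E A$, and let $X\in\s$, $w\in\mf w$. Since $A-\bar A$ takes values in $\mf z$ and $A(w)$ in $\bar{\mf i}$, we have $[A(X),A(w)]=[\bar A(X),A(w)]$. Applying $\E$ to \eqref{MC} thus gives
\[
X\bar A(w)-\bar A([X,w])+[\bar A(X),\bar A(w)]=0.
\]
Let $\xi$ be the mean zero part of $\bar A$. It reduces to $\E\eta_1$ modulo $\mf z$, so $\xi(w)$ takes values in $\mf z$ and $[\xi(X),\xi(w)]=0$. The mean zero part of the last equation is then
\[
X\xi(w)+[\Phi X,\xi(w)]-\xi([X,w])=[\Phi w,\E\eta_1(X)].
\]
This says $j\E\eta_1=d(\xi|_{\mf w})$, as required.
\end{proof}

Since $\mf a$ is abelian, $\omega_0+\eta$ is flat for every closed $\eta\in\Omega^1(\F;\mf a)$.

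\begin{lem}\label{unique}
Let $\eta,\eta'\in\Omega^1(\F;\mf a)$ be closed of mean zero. Then $[\eta]=[\eta']$ if and only if $\omega_0+\eta'=(\Psi(\omega_0+\eta))^P$ for some $\Psi\in\Aut(\s)$ and some $P$.
\end{lem}

\begin{proof}
One direction is \eqref{abgauge}. Conversely, $P$ is constant modulo $\exp\mf a$ by Lemma \ref{invariants}(2). Absorbing the constant into $\Psi$, we may assume $P=\exp h$ with $h\colon M\to\mf a$. Then $\Psi\equiv\id$ modulo $\mf a$, and $\omega_0+\eta'=\Psi\omega_0+\Psi\eta+dh$. Taking means gives $X=\Psi X+[X,\bar h]$, where $\bar h$ is the mean of $h$. So $\Psi$ is the identity on $\mf a$, and $\eta'=\eta+d(h-\bar h)$.
\end{proof}

\subsection{Proof of Theorem \ref{split}}
By the hypotheses and Corollary \ref{conseq}(3),
\begin{equation}\label{star}
\HH(\R)=0,\quad\text{and}\quad\HH(\R_\lambda)\to\HH_\mu(\R_\lambda)\text{ is injective for each root }\lambda.
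\end{equation}

Given $\xi\in\HH(\s)$, take a minimal ideal $\mf i$ with $\xi\in\HH(\mf i)$. Then $q\xi\neq0$ in $\HH(\R_\lambda)$ for each nonzero module map $q\colon\mf i\to\R_\lambda$. By \eqref{star} the image of $\xi$ in $\HH_\mu(\mf i)$ is essential, so $\mf i\subset\mf a$. This proves $\HH(\mf a)=\HH(\s)$.

Let $\omega$ be a nondegenerate flat form. By \eqref{top} some gauge transform of $\omega$ is constant modulo $\mf d=[\s,\s]$. Take a minimal ideal $\mf i\subset\mf d$ modulo which some gauge transform $\sigma$ is constant, and use the notation of Proposition \ref{abelian}. Suppose that $q\colon V\to\R_\lambda$ violates essentiality. By part (1) of that proposition, $\lambda$ is a root, and the preimage of $\ker q$ in $\mf i$ is an ideal of $\s$. By \eqref{star}, $q\eta$ is exact. So by \eqref{abgauge} we can make $\sigma$ constant modulo this smaller ideal, a contradiction. Hence part (2) applies, and after renaming $\Phi^{-1}\eta$ we get
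\[
\omega^P=\Phi(\omega_0+\eta),\qquad\Phi\in\Aut(\s),\quad\eta\in\Omega^1(\F;\mf a)\text{ closed of mean zero}.
\]
By Lemma \ref{unique}, $\omega\mapsto[\eta]$ is well defined and injective on equivalence classes. For any such $\eta$ and small $t$, the form $\omega_0+t\eta$ is nondegenerate. It defines actions which tend to $\rho_0$ as $t\to0$ and have invariant $t[\eta]$. This proves the equivalence of the four conditions.

Finally assume $M_\mu=M$. We must represent an arbitrary class $[\eta]\in\HH(\mf a)$ by a cocycle $\eta'$ with $\omega_0+\eta'$ nondegenerate. The group $S$ acts on cochains, and trivially on cohomology. Let $\eta_R$ be the average of $e^Y\eta$ over the ball of radius $R$ in $\mf a$. It is cohomologous to $\eta$, and $\eta_R|_{\mf a}$ is the ergodic average of $\eta|_{\mf a}\colon M\to\End(\mf a)$. As $R\to\infty$, its values accumulate only on the compact set
\[
\mca M=\left\{\int\eta|_{\mf a}\,d\nu\ \middle|\ \nu\text{ an $\exp\mf a$--invariant probability measure}\right\}.
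\]
Coboundaries contribute nothing to these integrals, so $\mca M$ is invariant under conjugation by $\Ad(S)$. As all weights are real, a bounded orbit is a fixed point. So each $m\in\mca M$ is a module endomorphism of $\mf a$. By the growth bound in Corollary \ref{conseq}(3), $qm=0$ for every module map $q\colon\mf a\to\R_\lambda$. By the Fitting decomposition, $m$ is nilpotent. Therefore $\det(\omega_0+\eta_R)=\det(\id+\eta_R|_{\mf a})$ tends uniformly to $1$. This completes the proof of Theorem \ref{split}.

\subsection{Sufficient conditions for regularity}

\begin{prop}\label{criteria}
Condition (R1) holds at the root $\alpha$ in each of the following cases.

\noindent(1) $\HH(\C_\alpha)=0$.

\noindent(2) $S$ is a subgroup of a connected Lie group $G$, acting on a compact quotient $M=\Gamma\backslash G$ by a lattice, $\mu$ is the Haar measure, and $\mf g$ is generated by $\s$ and the spaces $\mf g^\nu$ with $\nu\notin(0,\infty)\re\alpha$. Here $\mf g^\nu$ is the part of $\mf g$ on which the weights of $\mf c$ have real part $\nu$.
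\end{prop}

\begin{proof}
Let $\eta=dh$ on $M_\mu$. In (1) we may assume that $\eta$ is constant, and then $\eta=d\int h\,d\mu$. In (2), given $\nu$, choose $T\in\mf c$ with $\re\alpha(T)>0\geq\nu(T)$. Then
\[
h(x)=\int_0^\infty e^{-t\alpha(T)}\eta(T)(xe^{-tT})\,dt .
\]
Since $\Ad(e^{tT})$ grows at most polynomially on $\mf g^\nu$, the function $h$ has continuous derivatives of all orders along $\mf g^\nu$. The same holds along $\s$. A function with this property along subspaces generating $\mf g$ is smooth, by Katok and Spatzier \cite[Theorem 2.1]{KS}.
\end{proof}

For example, let $G$ be noncompact and simple with finite center. Then (2) applies to all roots if $S$ is an Iwasawa subgroup $AN$. It also applies to any $S$ for which two of the $\nu$ are not proportional, because the $\mf g^\nu$ with $\nu$ off a given line generate a nonzero ideal. These actions are mixing, so $\Lambda=0$ and they are regular.

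\begin{rem}\label{contains}
Let $S$ be split and assume the hypothesis of Theorem \ref{old}. Then $\HH(\R)=0$. For each root $\lambda$, the module $\R_\lambda$ embeds in $\Gr_{\mf h}(\s)$, so $\HH(\R_\lambda)=0$ by left exactness. Hence $\rho_0$ is regular and $\HH(\s)=0$, and Theorem \ref{split} applies.
\end{rem}

\section{Criterion for general solvable Lie groups}
We now assume the hypotheses of Theorem \ref{general}, and use $\mf d$, $\mf c$, $\delta$ and $\s^\flat$ as in Section \ref{intro}. In particular $H^1(\F)=H^1(\s)$ and $H^0(\F)=\R$, so the long exact sequence gives $\HH(\mf d)=\HH(\s)$. The group $D=\exp\mf d$ is a normal subgroup of both $S$ and $S^\flat$. Let $\mf a\subset\mf d$ be the shear ideal of $\s^\flat$.

\subsection{Passing to an action of a split group}
Smooth eigenfunctions have constant modulus and are unique up to scalars. Normalize those given by (R2) to be $1$ at a base point, and call them $e_\chi$. Then $e_{\chi+\chi'}=e_\chi e_{\chi'}$.

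Fix $\varphi\in\GL(\s/\mf d)$. Let $\Xi$ be the group generated by the characters $\im\alpha$ and $\im\alpha\circ\varphi$ for all roots $\alpha$. Let $K=\Hom(\Xi,\mathrm U(1))$, a torus, and let $K_0$ be the annihilator of $\Xi\cap\Lambda$. The group $S$ acts on $K$ by translations, with $X\kappa(\chi)=i\chi(X)\kappa(\chi)$. So it acts on the principal $K_0$--bundle
\[
\tilde M=\{(x,\kappa)\in M\times K\mid\kappa(\chi)=e_\chi(x)\text{ for all }\chi\in\Xi\cap\Lambda\}
\]
over $M$. Let $\tilde\F$ be the orbit foliation and $\tilde\mu$ the $K_0$--invariant lift of $\mu$. A nonzero $K_0$--isotypic component of an invariant function has the form $\kappa(\chi)f(x)$ with $f$ an eigenfunction. Then $\chi\in\Lambda$, and the component descends to $M$. Hence $\tilde\mu$ is ergodic and $H^0(\tilde\F)=\R$.

Let $u(\kappa)$ and $u'(\kappa)$ act on $\s_\alpha$ by $\kappa(\im\alpha)$ and $\kappa(\im\alpha\circ\varphi)$. They are automorphisms of both $\s$ and $\s^\flat$. For a form $\sigma\equiv\varphi\omega_0\pmod{\mf d}$ on $M$, define its {\em lift} $\tilde\sigma=u'\sigma$. Since $\df u'=u'\delta(\sigma)$, we have
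\begin{align*}
\df\tilde\sigma+[\tilde\sigma,\tilde\sigma]^\flat&=u'\left(\df\sigma+[\sigma,\sigma]\right),\\
\df(u'n)+[\tilde\sigma,u'n]^\flat&=u'\left(\df n+[\sigma,n]\right)\qquad(n\colon M\to\mf d).
\end{align*}
By the first identity, lifting matches flat forms with the flat $\s^\flat$--valued forms which are congruent to $\varphi\omega_0$ and equivariant for $u'(K_0)$. The second is the infinitesimal version of the statement that gauge transformations $M\to D$ correspond to equivariant ones $\tilde M\to D$.

In the same way $\tilde\omega_0=u\omega_0$ is flat, so it defines an action of $S^\flat$ with orbit foliation $\tilde\F$. Its vector fields $u^{-1}X$ differ from $X$ by combinations of elements of $\mf d$ with $\mf d$--invariant coefficients, so it preserves $\tilde\mu$. Thus Sections \ref{linear} and \ref{key} apply to this action. On $\tilde M$, the words constant and mean refer to $\tilde\omega_0$ and $\tilde\mu$. The mean of an equivariant form is equivariant. We note two more facts.
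\begin{itemize}
\item[(a)] Let $\Phi\in\Aut(\s^\flat)$ induce $\varphi$. Then $\Phi\tilde\omega_0$ is equivariant if and only if $\Phi u(k)=u'(k)\Phi$ for $k\in K_0$, that is, $\Phi\in\Aut_\Lambda$. If $\Phi\in\Aut_0$, it is the lift of $\Phi\omega_0$.
\item[(b)] The map $\zeta\mapsto u\zeta$ identifies the complex $\Omega^*(\F;\mf d)$ with the $u(K_0)$--equivariant part of $\Omega^*(\tilde\F;\mf d)$. Constant $1$--forms commuting with all $\delta(X)$ remain constant. Every class in $H^1(\s;\mf d)$ has such a representative, since $\mf c$ acts trivially on cohomology.
\end{itemize}

The next lemma takes the place of \eqref{star}.

\begin{lem}\label{reduce}
Let $V$ be a quotient of two $u(K_0)$--invariant ideals of $\s^\flat$, and let $\eta\in\Omega^1(\tilde\F;V)$ be closed, equivariant and of mean zero. If its class in $\HH_{\tilde\mu}(V)$ is not essential, there is an equivariant $n\colon\tilde M\to V$ of mean zero such that $\eta-dn$ takes values in a proper $K_0$--invariant submodule.
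\end{lem}

\begin{proof}
Let essentiality fail at $\lambda$. Consider all module maps $q\colon V\to\C_\lambda$ if $\lambda=0$, and those for which $q\eta$ vanishes in $\HH_{\tilde\mu}$ if $\lambda\neq0$. They form a nonzero complex vector space on which $K_0$ acts. Let $q$ be an eigenvector. Since $V$ is a subquotient of $\s^\flat$, there is a root $\alpha$ of $\s$ with $\re\alpha=\lambda$ and $q\circ u(k)=k(\im\alpha)q$. Then
\[
q\eta=\kappa(\im\alpha)\zeta
\]
for a closed form $\zeta\in\Omega^1(\F;\C_\alpha)$.

If $\lambda\neq0$, Corollary \ref{conseq}(3) gives a continuous primitive of $q\eta$ on the support of $\tilde\mu$. Its isotypic component gives a primitive of $\zeta$ on $M_\mu$, so $\zeta$ is exact by (R1). If $\lambda=0$, then $\zeta$ is cohomologous to a constant $\theta\omega_0$ by hypothesis. As in (b), we may take $\theta$ to vanish on all root spaces except $\s_\alpha$. Then $q\eta$ is cohomologous to the constant $\theta\tilde\omega_0$, and having mean zero, it is exact.

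In both cases $\eta$ is exact modulo $\ker q$. Lift a primitive of mean zero to $V$, and average it over $K_0$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Assume $\HH(\s)=0$ and $\Lambda$ nonresonant. Let $\omega$ be a nondegenerate flat form. Take $\varphi$ and $h\colon M\to\mf c$ as in \eqref{top}, and put $\sigma=\omega^{\exp(-h)}$. The two brackets agree on $\mf c$, and $\ad^\flat h=\ad h-\delta(h)$. So the gauge transform of $\tilde\sigma$ by $\exp h\colon\tilde M\to S^\flat$ is $u'e^{\delta(h)}\omega$, which is nondegenerate. Hence Proposition \ref{abelian} is available.

Take a minimal $u'(K_0)$--invariant ideal $\mf i\subset\mf d$ of $\s^\flat$ modulo which an equivariant $D$--valued gauge transformation makes $\tilde\sigma$ constant, and perform this transformation. The mean $\Phi$ intertwines $u$ and $u'$ on $K_0$. So Lemma \ref{reduce} applies to $V=\mf i/[\mf i,\mf i]$, by Proposition \ref{abelian}(1). By \eqref{abgauge} and minimality, the class in $\HH_{\tilde\mu}(V)$ is essential. Proposition \ref{abelian}(2) and (a) now give
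\[
\tilde\sigma=\Phi(\tilde\omega_0+\eta),\qquad\Phi\in\Aut_\Lambda,
\]
where $\eta\in\Omega^1(\tilde\F;\mf a)$ is closed, $u(K_0)$--equivariant and of mean zero.

By (b) and $\HH(\mf d)=0$, the form $\eta$ is cohomologous to a constant. So $\eta=dn$ for an equivariant $n\colon\tilde M\to\mf d$ of mean zero. By Lemma \ref{invariants}(1), $n$ takes values in $\mf a$, and by \eqref{abgauge} we may assume $\tilde\sigma=\Phi\tilde\omega_0$. Write $\Phi=e^{\ad^\flat m}\Phi_0$ with $m\in\mf d$ and $\Phi_0\in\Aut_0$. By (a), the nilpotent map $\ad^\flat m$ commutes with $u'(K_0)$, so we may replace $m$ by its $K_0$--average. The equivariant gauge transformation $e^m$ takes $\tilde\sigma$ to the lift of $\Phi_0\omega_0$. Thus $\omega$ is a gauge transform of $\Phi_0\omega_0$, and $\rho_0$ is parameter rigid.

Conversely, assume that $\rho_0$ is parameter rigid. Each nondegenerate flat form $\sigma\equiv\varphi\omega_0\pmod{\mf d}$ equals $(\Phi_0\omega_0)^P$ with $\Phi_0\in\Aut(\s)$. Modulo $D$, the map $P$ has constant leafwise derivative, so it is constant. Also, Cartan subalgebras are conjugate under $D$. Changing $\Phi_0$ by an inner automorphism, we may thus assume that $P$ takes values in $D$ and $\Phi_0\mf c=\mf c$. Then $\Phi_0$ permutes the root spaces, so
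\begin{equation}\label{rigidlift}
\tilde\sigma=(\Phi_0\tilde\omega_0)^{\tilde P},\qquad\Phi_0\in\Aut_0,\quad\tilde P\colon\tilde M\to D.
\end{equation}
Given $\Phi\in\Aut_\Lambda$, apply this to $\tilde\sigma=\Phi\tilde\omega_0$, which is a lift by (a). By Lemma \ref{invariants}(2), $\tilde P$ is constant. Hence $\Lambda$ is nonresonant.

Now take $\varphi=\id$ and a closed $\zeta\in\Omega^1(\F;\mf d)$. Write $u\zeta=\Delta\tilde\omega_0+\eta$ with $\eta$ of mean zero. By repeated use of Lemma \ref{reduce}, and by Proposition \ref{essential}, we may assume that $\eta$ takes values in $\mf a$. For small $t$, the form $\tilde\omega_0+t\eta$ is a nondegenerate flat lift. So \eqref{rigidlift} and Lemma \ref{unique} show that $\eta$ is exact.

The map $\Delta\colon\s^\flat\to\mf d$ is a derivation commuting with $u(K_0)$. So $e^{t\Delta}$ lies in $\Aut_\Lambda$, and hence in the Lie subgroup $e^{\ad^\flat\mf d}\Aut_0$, for all $t$. Therefore $\Delta=\ad^\flat m+\Delta_0$, with $m\in\mf d$ and $\Delta_0$ in the Lie algebra of $\Aut_0$. The first term is a coboundary. The second takes values in $\mf d$, so $[\Delta_0,\delta(X)]=\delta(\Delta_0X)=0$. Averaging a primitive of $u\zeta-\Delta_0\tilde\omega_0$ over $K_0$ and using (b), we see that $\zeta$ is cohomologous to $\Delta_0\omega_0$. Thus $\HH(\s)=\HH(\mf d)=0$. This completes the proof of Theorem \ref{general}.

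\begin{rem}
Nonresonance does not follow from the other conditions. Let $S=\C\rtimes\R$, where $t$ acts by $e^{2\pi it/3}$, and let $M$ be its quotient by $\mathbb Z[e^{2\pi i/3}]\rtimes\mathbb Z$. Then $\HH(\C_\alpha)=0$ for all three roots, and $\Lambda=2\pi\mathbb Z\,dt$. Here $\s^\flat$ is abelian, and $(z,t)\mapsto(z,4t)$ lies in $\Aut_\Lambda$ but not in $\Aut_0$.
\end{rem}

\section{Examples and counterexamples}

\subsection{Two tools}\label{tools}
The first tool makes an action locally free. Let a split group $S_1$ act on a closed manifold $M_1$, with no nonconstant smooth invariant function. Put $S=S_1\times\R^2$. Map $S_1$ to $\SL(k,\R)$ with injective differential, and $\R^2$ onto the upper unipotent subgroup of $\SL(2,\R)\times\SL(2,\R)$. Then $S$ acts locally freely on a compact quotient $M_2$ of $\SL(k+4,\R)$ by a lattice, and hence on $M=M_1\times M_2$.

The action of $\R^2$ on $M_2$ is ergodic, and by Ram\'irez \cite{R} each of its smooth real cocycles is smoothly cohomologous to a constant. By the open mapping theorem the primitive depends continuously and linearly on the cocycle, hence smoothly on parameters. So $H^0$ and $H^1$ of $\R^2$ vanish on the second summand of
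\[
C^\infty(M)=C^\infty(M_1)\oplus C^\infty(M_1,C_0^\infty(M_2)).
\]
Let $\mf k\supset\R^2$ be an ideal acting trivially on $M_1$ and on a module $V$. By the inflation--restriction sequence, the second summand contributes nothing to $H^1(\F;V)$. The same sequence for $\mf k$, with the argument of Lemma \ref{invariants}(1), gives
\begin{equation}\label{factor}
\HH(V)=H^1(\s/\mf k;C_0^\infty(M_1)\otimes V).
\end{equation}

The second tool is the horocycle flow. Let $\Gamma\subset\PSL(2,\R)$ uniformize a sphere with four cone points of order $3$, and let $B=\Gamma\backslash\PSL(2,\R)$. Pinching a separating geodesic makes the first Laplace eigenvalue tend to $0$. So we may assume that it equals $z_0(1-z_0)$ with $\frac12<z_0<1$. Take the basis $T,U,U^-$ of $\mf{sl}(2,\R)$ with $[T,U]=U$, $[T,U^-]=-U^-$ and $[U,U^-]=2T$. Put
\[
Q=C^\infty(B)/UC^\infty(B),\qquad Q_z=\ker(T-1+z)\subset Q\quad(z\in\R).
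\]
The flow of $U$ is minimal and uniquely ergodic. By Flaminio and Forni \cite{FF}, $UC^\infty(B)$ is closed, and each irreducible summand of $L^2(B)$ contributes a space of dimension $1$ or $2$ to $Q\otimes\C$. The eigenvalues of $T$ on this space are $0$ for the constants, $(1\pm\sqrt{1-4\nu})/2$ for a Laplace eigenvalue $\nu>0$, and $n$ for a discrete series coming from holomorphic $n$--differentials. Our orbifold has holomorphic quadratic differentials but no holomorphic $1$--forms. Hence
\begin{equation}\label{Qz}
Q_1=\R1,\quad Q_0=0,\quad Q_{z_0}\neq0,\quad0<\dim Q_{-1}<\infty.
\end{equation}
Let $\R_z$ be the one dimensional module on which $T$ acts by $z$ and the other basis vectors act by zero. Over $\R T+\R U$, a cochain $fU^*+gT^*$ with coefficients in $C^\infty(B)\otimes\R_z$ is closed if and only if $(T-1+z)f=Ug$. So $H^1$ is identified with $Q_z$ through $f$ if $z\neq0$, and is $\R T^*$ if $z=0$. Maruhashi and Tsutaya \cite{MT} compute these cohomologies in full for surfaces.

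\subsection{Proof of Proposition \ref{between}}
Let $\s_1=\R T\ltimes(\R U\oplus\mf v)$, where $\mf v$ is a nilpotent ideal with positive weights. Let it act on $M_1=B$ with $\mf v$ acting trivially, and form $S$ and $M$ as above. The product of the Haar measures is ergodic and has full support. By \eqref{factor} and \eqref{Qz}, $\HH(\R)=0$ and $\HH(\R_{z_0})\neq0$.

The action is regular. Indeed, by \eqref{factor} a closed form with coefficients in $\R_z$, $z>0$, is cohomologous to the sum of a constant form and a form of mean zero coming from $B$. Suppose it has a continuous primitive. Averaging over $M$ and over $M_2$ shows that the first term is exact and that the second has a continuous primitive on $B$. The second term is then exact by Proposition \ref{criteria}(2).

If $\mf v=\R_{z_0}$, then $\mf a=\mf v$. By Theorem \ref{split} the moduli space is $Q_{z_0}\neq0$.

Now let $\mf v$ be the Heisenberg algebra with weights $z_0,z_0,2z_0$. The only shearing root is $z_0$, and $\mf w_{z_0}=\mf v\oplus\R^2$ centralizes no nonzero vector of weight $z_0$. So $\mf a=0$ and the action is parameter rigid. But $\R_{z_0}$ is a submodule of every $\Gr_{\mf h}(\s)$. This proves Proposition \ref{between}.

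\subsection{Proof of Theorem \ref{counter}}
We realize a matrix completion problem as a moduli space. It is known that a generic $4\times4$ matrix with unspecified diagonal has two complex completions of rank two; see for instance \cite{BBS}. We will use an explicit real family in which the two completions merge.

\paragraph{A cup product.}
Let $M_1=B^4$. The vector fields $T=T_1+T_2-T_3-T_4$ and $U_1,\dots,U_4$ span a Lie algebra $\s_0$ and define a foliation $\mca G$. Since $U$ has closed range and kernel $\R$, the K\"unneth formula gives $H^1(\R^4;C^\infty(M_1))=\bigoplus_jQ\,U_j^*$. Taking $T$--invariants, we get $H^1(\mca G)=\R T^*$ and
\begin{align*}
\mca P&:=H^1(\mca G;\R_1)=\textstyle\bigoplus_j\mca P_j=Q_1\oplus Q_1\oplus Q_{-1}\oplus Q_{-1},\\
\mca N&:=H^1(\mca G;\R_{-1})=\textstyle\bigoplus_j\mca N_j=Q_{-1}\oplus Q_{-1}\oplus Q_1\oplus Q_1.
\end{align*}
The $j$-th summands are represented by forms $fU_j^*+gT^*$, with $f$ and $g$ functions on the $j$-th factor.

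\begin{lem}\label{cup}
The kernel of the cup product $\cup\colon\mca P\otimes\mca N\to H^2(\mca G)$ is $\mca K=\bigoplus_j\mca P_j\otimes\mca N_j$.
\end{lem}

\begin{proof}
On one factor, the product with $U^*$ maps $Q_{-1}$ to the untwisted second cohomology $Q/(T-1)Q$, and commutes with the Casimir operator $T^2-T+UU^-$. That operator is $2$ on the source and $0$ on the target. So the product vanishes, and $\mca K\subset\ker\cup$.

Let $c=\sum c_{ij}$ with $c_{ij}\in\mca P_i\otimes\mca N_j$. For $i\neq j$, the $(U_i,U_j)$--coefficient of $\cup c$ represents $c_{ij}-c_{ji}^{\mathsf t}\in Q\otimes Q$. If $\cup c=0$, this coefficient lies in the sum of the images of $U_i$ and $U_j$, so all products of $U$--invariant distributions kill it. These distributions separate the points of $Q$, so $c_{ij}=c_{ji}^{\mathsf t}$. As $\mca P_i\cap\mca N_i=0$ in $Q$, both vanish.
\end{proof}

Fix $0\neq v\in Q_{-1}$. Using the vectors $1\in Q_1$ and $v$, we regard real $4\times4$ matrices as elements of $\mca P\otimes\mca N$. For $t\in\R$ put
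\[
A_t=\begin{pmatrix}t&1\\1&t\end{pmatrix},\qquad
c_t=\begin{pmatrix}I\\A_{1-t}\end{pmatrix}\begin{pmatrix}A_t&I\end{pmatrix}
=\begin{pmatrix}A_t&I\\A_{1-t}A_t&A_{1-t}\end{pmatrix}.
\]
Thus $c_t=p_1\otimes n_1+p_2\otimes n_2$, where the $p_i$ are the columns of the first factor and the $n_i$ are the rows of the second. Let $\mca P'$ and $\mca N'$ be their spans. The tangent space at $c_t$ to the tensors of rank two is $\mca T=\mca P\otimes\mca N'+\mca P'\otimes\mca N$.

\begin{lem}\label{completion}
The tensors of rank at most two in $c_t+\mca K$ are $c_t$ and $c_{1-t}$. The space $\mca T\cap\mca K$ is zero for $t\neq\frac12$, and is a line for $t=\frac12$.
\end{lem}

\begin{proof}
An element of $c_t+\mca K$ has arbitrary diagonal entries $a_1,a_2,d_1,d_2\in Q_{-1}$. Its upper right block is $I$. So it has rank at most two if and only if its lower left block is the product of the diagonal blocks, that is,
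\[
d_1\otimes a_1=d_2\otimes a_2=t(1-t)\,v\otimes v,\qquad
d_1\otimes v+v\otimes a_2=v\otimes a_1+d_2\otimes v=v\otimes v.
\]
The linear equations force all unknowns to be multiples of $v$. Treating them as scalars, we get $a_2=1-d_1$ and $d_2=1-a_1$. The other equations become $d_1=1-a_1$ and $a_1(1-a_1)=t(1-t)$. The last one has the roots $t$ and $1-t$, which are simple unless $t=\frac12$.
\end{proof}

\paragraph{The action.}
Fix $t$. A function $f$ representing $v$ has Haar mean zero, since $(T-2)f\in UC^\infty(B)$. Replacing $f$ by a long horocycle average, we may assume that $\sup|f|$ is as small as we like. Then the forms $T^*,p_1,p_2,n_1,n_2$ are a coframe of $\mca G$, and so are the corresponding forms $T^*,p_i',n_i'$ for $c_{1-t}$. The first coframe is a nondegenerate flat $\s_0$--valued form. From now on $S_0$ acts on $M_1$ by the action it defines.

Let $\s_1$ have the basis $T,X_1,X_2,Y_1,Y_2,Z$, with nonzero brackets
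\[
[T,X_i]=X_i,\qquad[T,Y_i]=-Y_i,\qquad[X_i,Y_i]=Z.
\]
It acts on $M_1$ through $\s_1/\R Z=\s_0$. Let $\rho_0$ be the action of $S=S_1\times\R^2$ on $M=M_1\times M_2$ from Section \ref{tools}. Thus $X_i^*=p_i$, $Y_i^*=n_i$ and $\df Z^*=-\sum p_i\wedge n_i$. We apply \eqref{factor} with $\mf k=\R Z\oplus\R^2$, the center of $\s$. It gives $H^1(\F)=H^1(\s)$, and shows that pulling back identifies $\mca P$ and $\mca N$ with $H^1(\F;\R_{\pm1})$.

\paragraph{Infinitesimal deformations.}
We have $\HH(\s)=\HH(\mf d)$, where $\mf d=[\s,\s]$ is an extension of $\R_1^2\oplus\R_{-1}^2$ by $\R Z$. By \eqref{factor} and the long exact sequence, $\HH(\mf d)$ is the kernel of
\[
(\mca P/\mca P')^2\oplus(\mca N/\mca N')^2\to H^2(\mca G)/H^2(\s_0),\qquad
(\dot p_i,\dot n_i)\mapsto\cup\sum(\dot p_i\otimes n_i+p_i\otimes\dot n_i).
\]
The source is isomorphic to $\mca T/(\mca P'\otimes\mca N')$, and $H^2(\s_0)=\cup(\mca P'\otimes\mca N')$. An element of $\mca P'\otimes\mca N'$ is determined by its upper right block, so this space meets $\mca K$ trivially. Lemma \ref{cup} now gives
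\begin{equation}\label{tangent}
\HH(\s)\simeq\mca T\cap\mca K.
\end{equation}

\paragraph{All actions with the same orbits.}
Let $\omega$ be a nondegenerate flat form, and let $\sigma\equiv\varphi\omega_0\pmod{\mf d}$ be a gauge transform of it. Proposition \ref{abelian}(1) with $\mf i=\mf d$ needs no regularity. It shows that $T^*\circ\varphi$ is a nonzero root, so it equals $\pm T^*$. Every such $\varphi$ is induced by an automorphism; the sign is changed by $(T,X_i,Y_i)\mapsto(-T,Y_i,-X_i)$. So we may assume $\varphi=\id$.

The components $\sigma^{X_i}$ and $\sigma^{Y_i}$ are then cocycles with coefficients in $\R_1$ and $\R_{-1}$. After a gauge transformation they are pulled back from $\mca G$. Put
\[
c(\sigma)=\sum[\sigma^{X_i}]\otimes[\sigma^{Y_i}]\in\mca P\otimes\mca N.
\]
We have $\df\sigma^Z=-\sum\sigma^{X_i}\wedge\sigma^{Y_i}$. So the difference between $\sigma^Z$ and its average over $M_2$ is closed, hence exact, and we may assume that $\sigma^Z$ has coefficients in $C^\infty(M_1)$. Evaluating the equation on $\s\times\mf k$ shows that $\sigma^Z$ is constant on $\mf k$. So $\sigma^Z$ is the sum of a multiple $rZ^*$, a character, and a form pulled back from $\mca G$. It follows that $\cup c(\sigma)=r\cup c_t$.

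If $r=0$, then $\sigma(Z)=0$, and the $S$--valued cocycle $a(x,s)$ integrating $\omega$ is bounded on $e^{\R Z}$. This is impossible, since $a(x,\cdot)$ is a diffeomorphism of $S$ \cite[Lemma 1.4.6]{A}. Rescaling the $X_i$ and $Z$ by an automorphism, we may assume $r=1$. Then Lemmas \ref{cup} and \ref{completion} give $c(\sigma)\in\{c_t,c_{1-t}\}$.

Two equivalent forms normalized in this way differ by a $D$--valued gauge transformation and an automorphism inducing the identity on $\s/\mf d$. The former does not change $c(\sigma)$. The latter preserves the two weight spaces of $\mf d/\R Z$ and scales the pairing between them, so it multiplies $c(\sigma)$ by a scalar. The block $I$ forces this scalar to be $1$. Thus $c(\sigma)$ is an invariant of the class.

It is a complete invariant. Suppose $c(\sigma)=c(\sigma')$. The two decompositions of this tensor of rank two differ by an element of $\GL(2,\R)$, which is realized by an automorphism. After applying it and a gauge transformation, $\sigma'-\sigma$ is $Z$ times a closed form. Since $H^1(\F)=H^1(\s)$, we may assume that this form is a character $\chi$. Then $\sigma'=(\id+\chi Z)\sigma$, and $\id+\chi Z$ is an automorphism.

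Both values occur. Clearly $c(\omega_0)=c_t$. By Lemma \ref{cup}, $\sum p_i\wedge n_i-\sum p_i'\wedge n_i'=d_{\mca G}\xi$ for some $\xi\in\Omega^1(\mca G)$. Replacing the components $p_i,n_i,Z^*$ of $\omega_0$ by $p_i',n_i',Z^*+\xi$ gives a nondegenerate flat form with invariant $c_{1-t}$.

So the classes in $A(\F,S)$ correspond bijectively to $\{c_t,c_{1-t}\}$. By \eqref{tangent} and Lemma \ref{completion}, any $t\neq\frac12$ gives the first kind of action in Theorem \ref{counter}, and $t=\frac12$ gives the second.

\end{document}
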